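\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\newcommand{\sg}{\sigma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QF}{\operatorname{QF}}
\newcommand{\SQF}{\operatorname{SQF}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\skp}{\operatorname{skip}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{Skew Macdonald polynomials and multiline queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bravi and Gandini asked whether the positivity theorem of Knop and Sahi extends to the skew Jack polynomials $J^{(\alpha)}_{\lambda/\mu}$. We prove that it does for every $\lambda$ when $\mu$ is a hook, and also when all rows of $\mu$ but the last have length $\lambda_1-1$. In both cases we give a subtraction-free formula for the monomial expansion. These formulas are limits of formulas for skew Macdonald polynomials, which come from applying Macdonald's operators in only some of the variables. The question remains open for general $\mu$.
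\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Jack polynomials} $J^{(\alpha)}_{\lambda}$ are an orthogonal basis of symmetric functions depending on a parameter $\alpha$. Two positivity conjectures about them appear in \cite{stanley}. The first says that the monomial coefficients of $J^{(\alpha)}_{\lambda}$, after division by certain factorials, lie in $\NN[\alpha]$. Knop and Sahi proved it by writing these coefficients as weighted counts of fillings \cite{knop-sahi}. The second says that $\langle J^{(\alpha)}_{\lambda}, J^{(\alpha)}_{\mu}J^{(\alpha)}_{\nu}\rangle$ lies in $\NN[\alpha]$, and to our knowledge it is open. (A product formula in the multiplicity one case has just been announced by Mickler and by Safonkin; see \cite{safonkin}.)

The \emph{skew Jack polynomials} $J^{(\alpha)}_{\lambda/\mu}$ connect these two problems. Stanley gave a tableau formula for them \cite{stanley}, but its weights are rational functions of $\alpha$. As a step toward the second conjecture, Bravi and Gandini \cite{bravi-gandini} asked whether the theorem of Knop and Sahi holds for $J^{(\alpha)}_{\lambda/\mu}$, and whether there is an integral combinatorial formula that explains it. They verified positivity for $|\lambda|\leq 10$. They proved it when $\lambda$ is a rectangle, and when $\lambda/\mu$ can be translated so that $\mu$ is empty or a single row. The row case is read off from the monomial coefficients of $J^{(\alpha)}_{\lambda}$. No such shortcut is available once $\mu$ has a second row, and even $\mu=(1,1)$ was left open.

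We answer both parts of their question, for every $\lambda$, when $\mu$ is a hook $(a,1^{k-1})$. The formula, proved below as Theorem \ref{thm:jack}, is
\begin{align}
J^{(\alpha)}_{\lambda/\mu}(y) &= \alpha^{a-1}(a-1)! \sum_{\sg\in\QF(\lambda,\mu)} y^{\sg}\, \wt^{(\alpha)}(\sg) \prod_{i=1}^{k}\bigl(\alpha\,\kappa_i(\sg)+k-i\bigr).
\end{align}
Here $\sg$ runs over certain fillings of the whole diagram of $\lambda$ in which $k$ marked letters have multiplicities $\mu_1,\ldots,\mu_k$. The weight $\wt^{(\alpha)}(\sg)$ is a product of hook lengths of $\lambda$, and $\kappa(\sg)$ lists the lengths of the rows that begin with a marked letter. The same theorem treats a second family, in which all rows of $\mu$ but the last have length $\lambda_1-1$. We do not settle the question for arbitrary $\mu$.

The proofs take place at the level of Macdonald polynomials. There we use the decomposition of $P_{\lambda}$ into the ASEP polynomials of Cantini, de Gier, and Wheeler \cite{cdgw}, together with the multiline queue formula of Corteel, Mandelshtam, and Williams \cite{cmw}. We show that a Macdonald operator in the last $k$ variables simply rescales each term of this decomposition. The derivation adapts the Hecke algebra calculations of \cite{cdgw}, and the statement is similar in spirit to Borodin's matching of Macdonald measures with stochastic vertex models \cite{borodin}. We have not found it in the literature.

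Section \ref{sec:background} collects the results we quote. The operator identity and the formulas for skew Macdonald polynomials occupy Section \ref{sec:macdonald}. In Section \ref{sec:jack} we pass to Jack polynomials and draw consequences for products and for super Jack polynomials. Section \ref{sec:open} explains where the method stops.

\section{Background}
\label{sec:background}

\subsection{Skew Macdonald polynomials}

Our notation follows \cite[Chapter VI]{macdonald}. The cell $(i,j)$ of a partition $\lambda$ lies in row $i$ and column $j$, with the longest row on top. For $u=(i,j)$ we put $\arm_{\lambda}(u)=\lambda_i-j$ and $\leg_{\lambda}(u)=\lambda'_j-i$. We write $m_L(\lambda)$ for the number of parts of $\lambda$ equal to $L$, and we set
\begin{align}
c_{\lambda} &= \prod_{u\in\lambda}\left(1-q^{\arm_{\lambda}(u)}t^{\leg_{\lambda}(u)+1}\right), &
c'_{\lambda} &= \prod_{u\in\lambda}\left(1-q^{\arm_{\lambda}(u)+1}t^{\leg_{\lambda}(u)}\right).
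\end{align}

The Macdonald polynomial $P_{\lambda}$ equals $m_{\lambda}$ plus monomial symmetric functions indexed by partitions below $\lambda$ in dominance order. Its integral form is $J_{\lambda}=c_{\lambda}P_{\lambda}$. The skew polynomials are determined by
\begin{align}
\label{coproduct}
P_{\lambda}(y,x) &= \sum_{\kappa\subseteq\lambda} P_{\lambda/\kappa}(y)\,P_{\kappa}(x);
\end{align}
see \cite[VI.7]{macdonald}.

\begin{defn}
The \emph{integral form skew Macdonald polynomial} is
\begin{align}
J_{\lambda/\mu}(y;q,t) &= c_{\lambda}\,c'_{\mu}\,P_{\lambda/\mu}(y;q,t).
\end{align}
\end{defn}

Equivalently, $\langle J_{\lambda/\mu},g\rangle=\langle J_{\lambda},J_{\mu}\,g\rangle$ for every symmetric function $g$.

For $I\subseteq\{1,\ldots,k\}$, let $\tau_I$ be the substitution $x_i\mapsto qx_i$ for all $i\in I$. \emph{Macdonald's operators} in $x_1,\ldots,x_k$ are
\begin{align}
D_r &= t^{\binom{r}{2}} \sum_{|I|=r}\ \prod_{i\in I,\, j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \tau_I, &
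D(\zeta) &= \sum_{r=0}^{k}(-\zeta)^r D_r .
\end{align}

\begin{thm}[{\cite[VI.4]{macdonald}}]
\label{thm:eigen}
If $\kappa$ has at most $k$ parts, then $P_{\kappa}(x_1,\ldots,x_k)$ is an eigenfunction of $D(\zeta)$ with eigenvalue
\begin{align}
\phi_{\zeta}(\kappa) &= \prod_{i=1}^{k}\left(1-\zeta q^{\kappa_i}t^{k-i}\right).
\end{align}
\end{thm}

\subsection{Skew Jack polynomials}

Setting $q=t^{\alpha}$ and letting $t\to1$ sends $P_{\lambda}$ to the monic Jack polynomial $P^{(\alpha)}_{\lambda}$. By \eqref{coproduct} the skew polynomials have limits as well, and
\begin{align}
\label{limit}
J^{(\alpha)}_{\lambda/\mu}(y) &= \lim_{t\to1}\frac{J_{\lambda/\mu}(y;t^{\alpha},t)}{(1-t)^{|\lambda|+|\mu|}}
\end{align}
is the skew Jack polynomial of \cite{stanley, bravi-gandini}.

\begin{defn}
We call the pair $(\lambda,\mu)$ \emph{positive} if, for every partition $\nu$, the coefficient of $m_{\nu}$ in $J^{(\alpha)}_{\lambda/\mu}$ belongs to
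\begin{align}
\Bigl(\prod_{L\geq1} m_L(\nu)!\Bigr)\,\NN[\alpha].
\end{align}
\end{defn}

Knop and Sahi proved that $(\lambda,\emptyset)$ is always positive \cite{knop-sahi}. The Main Question of \cite{bravi-gandini} asks whether every pair is positive. We will use one result from that paper. For $\mu\subseteq\lambda$, put
\begin{align}
\label{stem}
K_{\lambda,\mu} &= \prod_{u\in\mu}\bigl(\alpha\arm_{\mu}(u)+\leg_{\lambda}(u)+1\bigr)\bigl(\alpha(\arm_{\lambda}(u)+1)+\leg_{\mu}(u)\bigr).
\end{align}
A \emph{translate} of $(\lambda,\mu)$ is a pair obtained by deleting some initial rows in which $\lambda$ and $\mu$ agree and some initial columns in which they agree.

\begin{thm}[{\cite[Section 2]{bravi-gandini}}]
\label{thm:translation}
If $(\tilde{\lambda},\tilde{\mu})$ is a translate of $(\lambda,\mu)$, then
\begin{align}
K_{\tilde{\lambda},\tilde{\mu}}\,J^{(\alpha)}_{\lambda/\mu} &= K_{\lambda,\mu}\,J^{(\alpha)}_{\tilde{\lambda}/\tilde{\mu}} .
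\end{align}
\end{thm}

\subsection{Multiline queues}

It will be convenient to record a multiline queue as a filling.

\begin{defn}
A \emph{queue filling} of $\lambda$ is a map $\sg$ from the cells of $\lambda$ to $\{1,\ldots,N\}$ such that
\begin{itemize}
\item the entries in each column are distinct, and
\item if $\sg(i,j)=\sg(h,j-1)$, then $h=i$ or $\lambda_h>\lambda_i$.
\end{itemize}
It is \emph{sorted} if $\sg(i,1)<\sg(i+1,1)$ whenever $\lambda_i=\lambda_{i+1}>0$. Its \emph{type} is the composition $\nu\in\NN^N$ with $\nu_{\sg(i,1)}=\lambda_i$ for each row $i$, and with all other entries zero.
\end{defn}

Sorted queue fillings are exactly the multiline queues of \cite{cmw}. Column $j$ of $\sg$ gives the positions of the balls in the $j$th line, and row $i$ of $\sg$ is a strand with label $\lambda_i$. A cell with $\sg(i,j)=\sg(i,j-1)$ is a trivial pairing.

\begin{defn}
Let $\sg$ be a queue filling of $\lambda$.
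\begin{itemize}
\item For $2\leq j\leq L$, let $r_{j,L}$ be the number of rows $i$ of length $L$ with $\sg(i,j)=\sg(i,j-1)$. Among the rows of length $L$, select the top $r_{j,L}$ cells of column $j-1$. Let $S(\sg)$ be the set of all selected cells.
\item Let $\maj(\sg)$ be the sum of $\lambda_i-j+1$ over the cells with $\sg(i,j)>\sg(i,j-1)$.
\item For sorted $\sg$, let $\skp(\sg)$ be the total number of skipped balls, as in \cite{cmw}.
\end{itemize}
The \emph{weight} of a sorted queue filling is
\begin{align}
\label{weight}
\wt(\sg) &= q^{\maj(\sg)}\,t^{\skp(\sg)}\,(1-t)^{|\lambda|-\ell(\lambda)-|S(\sg)|}\prod_{L\geq 1}(t;t)_{m_L(\lambda)} \\
&\quad\times\prod_{u\in S(\sg)}\left(1-q^{\arm_{\lambda}(u)}t^{\leg_{\lambda}(u)+1}\right), \nonumber
\end{align}
where $(t;t)_m=(1-t)(1-t^2)\cdots(1-t^m)$.
\end{defn}

Our proofs use only that $\skp(\sg)$ is a nonnegative integer. When $\lambda$ has distinct parts, it counts the pairs of cells $(i,j)$, $(h,j-1)$ with $h>i$ such that one passes $\sg(h,j-1)$ while counting cyclically upward from $\sg(i,j)$ to $\sg(i,j-1)$.

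The expression \eqref{weight} is $c_{\lambda}$ times the weight used in \cite{cmw}. To see this, consider the balls with label $L$ in line $j$. They are paired after all balls with larger labels, and trivial pairings are made first. The $p$th of them therefore sees $F=\lambda'_{j-1}-\lambda'_{L+1}-p+1$ free balls, and if its pairing is nontrivial it contributes $(1-t)/(1-q^{L-j+1}t^{F})$ times a monomial. This denominator is the factor of $c_{\lambda}$ at the cell $(\lambda'_{L+1}+p,\,j-1)$. The factors of $c_{\lambda}$ that survive belong to $S(\sg)$ or to the cells of arm zero, and the latter give $\prod_L (t;t)_{m_L(\lambda)}$.

For each rearrangement $\nu\in\NN^N$ of $\lambda$, the \emph{ASEP polynomial} $f_{\nu}$ is given by
\begin{align}
\label{asep}
c_{\lambda}\, f_{\nu}(z_1,\ldots,z_N) &= \sum_{\substack{\sg \text{ sorted} \\ \type(\sg)=\nu}} \wt(\sg)\prod_{u\in\lambda}z_{\sg(u)} .
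\end{align}
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and define
\begin{align}
T_i &= t-\frac{tz_i-z_{i+1}}{z_i-z_{i+1}}\,(1-s_i), &
(\omega g)(z_1,\ldots,z_N) &= g(qz_N,z_1,\ldots,z_{N-1}).
\end{align}
The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. Moreover, $T_ig=tg$ if and only if $s_ig=g$.

\begin{thm}[\cite{cdgw, cmw}]
\label{thm:cmw}
We have $P_{\lambda}(z_1,\ldots,z_N)=\sum_{\nu}f_{\nu}$, summed over the distinct rearrangements $\nu\in\NN^N$ of $\lambda$. Furthermore,
\begin{align}
\label{exchange}
T_if_{\nu} &= f_{s_i\nu} && \text{if } \nu_i>\nu_{i+1}, \\
\label{equal}
T_if_{\nu} &= tf_{\nu} && \text{if } \nu_i=\nu_{i+1}, \\
\label{cyclic}
\omega f_{(\nu_N,\nu_1,\ldots,\nu_{N-1})} &= q^{\nu_N}f_{\nu}.
\end{align}
\end{thm}

\section{Expansions of skew Macdonald polynomials}
\label{sec:macdonald}

Throughout this section $N=M+k$, and we split the variables as
\begin{align}
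(z_1,\ldots,z_N) &= (y_1,\ldots,y_M,x_1,\ldots,x_k).
\end{align}
The operators $D_r$ act on the $x$ variables only. The number $M$ is arbitrary, so each formula for $J_{\lambda/\mu}(y)$ is an identity of symmetric functions. We call the letters $M+1,\ldots,M+k$ \emph{marked} and write them as $\bar{1},\ldots,\bar{k}$.

\begin{defn}
For $\nu\in\NN^N$, let $\kappa(\nu)$ be the weakly decreasing rearrangement of the last $k$ entries of $\nu$. For a queue filling $\sg$, let $\kappa(\sg)=\kappa(\type(\sg))$, and let $y^{\sg}$ be the product of $y_{\sg(u)}$ over the cells with unmarked entries.

If $\mu$ has $k$ parts, then $\QF(\lambda,\mu)$ is the set of queue fillings of $\lambda$ in which each $\bar{i}$ occurs exactly $\mu_i$ times. The subset of sorted fillings is $\SQF(\lambda,\mu)$.
\end{defn}

Thus $\kappa(\sg)$ lists the lengths of the rows that begin with a marked letter, followed by one zero for each marked letter missing from the first column.

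\subsection{Macdonald's operators in some of the variables}

An individual $f_{\nu}$ need not be an eigenfunction of $D(\zeta)$. Nevertheless, $D(\zeta)$ acts on their sum as though it were.

\begin{thm}
\label{thm:operator}
For every partition $\lambda$,
\begin{align}
D(\zeta)\,P_{\lambda}(y,x) &= \sum_{\nu}\phi_{\zeta}(\kappa(\nu))\,f_{\nu}(y,x),
\end{align}
where $\nu$ runs over the distinct rearrangements of $\lambda$ in $\NN^N$.
\end{thm}

\begin{proof}
We first express $D_r$ through the Hecke algebra. Let $U=\sum_{w\in\Sym_k}T_w$, where $\Sym_k$ is generated by $s_{M+1},\ldots,s_{N-1}$. Then $T_iU=UT_i=tU$ for $M<i<N$. We recall the standard formula
\begin{align}
\label{symmetrizer}
Ug &= \sum_{w\in\Sym_k} w\Bigl(g\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigr).
\end{align}
To check it, write $U=\sum_w a_w w$ with rational functions $a_w$. Since $T_iU=tU$, we have $s_iU=U$, and so $a_w=w(a_e)$. If $w_0$ is the longest element, only $T_{w_0}$ contributes to $a_{w_0}$, and it contributes $\prod_{i<j}(tx_i-x_j)/(x_i-x_j)$. Applying $w_0$ gives $a_e$. Taking $g=1$ shows that the symmetrization of the product in \eqref{symmetrizer} is $[k]_t!=\sum_{w}t^{\ell(w)}$.

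Let $g$ be symmetric in all $N$ variables and let $0\leq r\leq k$. Then $\omega^r g=\tau_{\{k-r+1,\ldots,k\}}\,g$, which is invariant under $\Sym_{k-r}\times\Sym_r$. Summing \eqref{symmetrizer} over this subgroup first, we get
\begin{align}
U\omega^r g &= [r]_t!\,[k-r]_t!\sum_{|I|=r}\ \prod_{i\in I,\, j\notin I}\frac{tx_i-x_j}{x_i-x_j}\ \tau_I\, g .
\end{align}
In other words,
\begin{align}
\label{D-hecke}
D_r\,g &= C_r\,U\omega^r g, \qquad\text{where } C_r=\frac{t^{\binom{r}{2}}}{[r]_t!\,[k-r]_t!}.
\end{align}

Now take $g=P_{\lambda}$. Applying \eqref{cyclic} $r$ times yields
\begin{align}
\label{omega-P}
\omega^rP_{\lambda} &= \sum_{\nu}q^{\nu_{N-r+1}+\cdots+\nu_N}f_{\nu}.
\end{align}
Write $\nu$ as a concatenation $\rho\gamma$ with $\rho\in\NN^M$ and $\gamma\in\NN^k$. Fix $\rho$ and the decreasing rearrangement $\kappa$ of $\gamma$. The shortest permutation $w_{\gamma}$ taking $\kappa$ to $\gamma$ has length $\asc(\gamma)=\#\{i<j:\gamma_i<\gamma_j\}$, and \eqref{exchange} gives $T_{w_{\gamma}}f_{\rho\kappa}=f_{\rho\gamma}$. By \eqref{equal}, $T_vf_{\rho\kappa}=t^{\ell(v)}f_{\rho\kappa}$ for each $v$ in the stabilizer of $\kappa$ in $\Sym_k$. Let $W_{\kappa}(t)$ be the sum of $t^{\ell(v)}$ over that stabilizer. Every element of $\Sym_k$ factors uniquely as $w_{\gamma}v$, with lengths adding, so
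\begin{align}
\label{U-f}
Uf_{\rho\gamma} &= t^{\asc(\gamma)}\,Uf_{\rho\kappa} = t^{\asc(\gamma)}\,W_{\kappa}(t)\sum_{\delta}f_{\rho\delta},
\end{align}
where $\delta$ runs over the distinct rearrangements of $\kappa$. Together, \eqref{D-hecke}, \eqref{omega-P}, and \eqref{U-f} show that
\begin{align}
\label{epsilon}
D_rP_{\lambda} &= \sum_{\nu}\varepsilon_r(\kappa(\nu))\,f_{\nu},
\end{align}
where
\begin{align}
\varepsilon_r(\kappa) &= C_r\,W_{\kappa}(t)\sum_{\gamma}t^{\asc(\gamma)}q^{\gamma_{k-r+1}+\cdots+\gamma_k}
\end{align}
and $\gamma$ runs over the distinct rearrangements of $\kappa$.

The scalar $\varepsilon_r(\kappa)$ depends on neither $\lambda$ nor $M$. We may therefore identify it by taking $M=0$ and $\lambda=\kappa$. In that case \eqref{epsilon} reads $D_rP_{\kappa}=\varepsilon_r(\kappa)P_{\kappa}$, so Theorem \ref{thm:eigen} gives $\sum_r(-\zeta)^r\varepsilon_r(\kappa)=\phi_{\zeta}(\kappa)$.
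\end{proof}

The coefficient of $x^{\mu}$ in \eqref{coproduct} mixes $P_{\lambda/\mu}$ with the $P_{\lambda/\kappa}$ for which $\kappa$ dominates $\mu$. We will choose $\zeta$ so that $D(\zeta)$ removes these unwanted terms.

\begin{prop}
\label{prop:isolate}
Let $\mu\subseteq\lambda$ have $k$ parts. Suppose that $\phi_{\zeta}(\kappa)=0$ for every partition $\kappa\subseteq\lambda$ of $|\mu|$ that strictly dominates $\mu$. Then
\begin{align}
\phi_{\zeta}(\mu)\,J_{\lambda/\mu}(y;q,t) &= c'_{\mu}\sum_{\sg\in\SQF(\lambda,\mu)}y^{\sg}\,\wt(\sg)\,\phi_{\zeta}(\kappa(\sg)).
\end{align}
\end{prop}

\begin{proof}
Apply $D(\zeta)$ to \eqref{coproduct}. Theorems \ref{thm:eigen} and \ref{thm:operator} give
\begin{align}
\sum_{\kappa\subseteq\lambda,\ \ell(\kappa)\leq k}\phi_{\zeta}(\kappa)\,P_{\lambda/\kappa}(y)\,P_{\kappa}(x) &= \sum_{\nu}\phi_{\zeta}(\kappa(\nu))\,f_{\nu}(y,x).
\end{align}
The monomial $x^{\mu}$ occurs in $P_{\kappa}(x)$ only if $\kappa$ dominates $\mu$, and it has coefficient $1$ in $P_{\mu}(x)$. By hypothesis, its coefficient on the left is therefore $\phi_{\zeta}(\mu)P_{\lambda/\mu}(y)$. We read off its coefficient on the right from \eqref{asep} and multiply by $c_{\lambda}c'_{\mu}$.
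\end{proof}

\subsection{Hooks}

\begin{thm}
\label{thm:hook}
Let $\mu=(a,1^{k-1})$ be contained in $\lambda$. Then
\begin{align}
J_{\lambda/\mu}(y;q,t) &= (q;q)_{a-1}\sum_{\sg\in\SQF(\lambda,\mu)}y^{\sg}\,\wt(\sg)\prod_{i=1}^{k}\left(1-q^{\kappa_i(\sg)}t^{k-i}\right).
\end{align}
\end{thm}

The last factor of the product vanishes when $\kappa_k(\sg)=0$, so a filling contributes only if every marked letter appears in its first column.

As an illustration, take $\lambda=(2,1)$ and $\mu=(1)$. The contributing fillings have one of the forms
\begin{align}
\begin{ytableau}
\bar{1} & j \\
i
\end{ytableau}
\hspace{25pt}
\begin{ytableau}
i & i \\
\bar{1}
\end{ytableau}
\hspace{25pt}
\begin{ytableau}
i & j \\
\bar{1}
\end{ytableau}
\end{align}
with $i\neq j$ unmarked. The first form has $\kappa(\sg)=(2)$, and its weight is $(1-t)^3$ if $i<j$ and $t(1-t)^3$ if $i>j$. The other two have $\kappa(\sg)=(1)$. The second has weight $(1-t)^2(1-qt^2)$. The third has weight $qt(1-t)^3$ if $i<j$ and $(1-t)^3$ if $i>j$. The total is
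\begin{align}
J_{(2,1)/(1)} &= (1-q)(1-t)^2\left[(1-qt^2)\,m_{2}+(1-t)(2+q+t+2qt)\,m_{1,1}\right].
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:hook}]
We use Proposition \ref{prop:isolate} with $\zeta=1$. Suppose $\kappa$ dominates $\mu$, so that $\kappa$ has at most $k$ parts and $\kappa_1\geq a$. If $\kappa_k\geq1$, then $\kappa\supseteq\mu$ and hence $\kappa=\mu$. Otherwise $\phi_1(\kappa)$ has the factor $1-q^{\kappa_k}=0$. So the hypothesis of the proposition holds.

The cell $(i,1)$ of $\mu$ has arm $\mu_i-1$ and leg $k-i$, so the first column of $\mu$ contributes exactly $\phi_1(\mu)$ to $c'_{\mu}$. The other $a-1$ cells contribute $(q;q)_{a-1}$. Dividing by $\phi_1(\mu)$ finishes the proof.
\end{proof}

\subsection{Near-rectangles}

The choice $\zeta=1$ removes the partitions $\kappa$ whose last part is as small as possible. We can instead remove those whose first part is as large as possible.

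\begin{defn}
Let $b=\lambda_1$. A \emph{near-rectangle} in $\lambda$ is a partition $\mu\subseteq\lambda$ of the form $((b-1)^{k-1},d)$ with $k\geq2$ and $1\leq d\leq b-1$. Let $\mu^{\circ}$ be the set of cells of $\mu$ other than $(1,d)$ and the lowest $k-1$ cells of column $b-1$.
\end{defn}

\begin{thm}
\label{thm:near}
If $\mu$ is a near-rectangle in $\lambda$ with $k$ parts, then
\begin{align}
J_{\lambda/\mu}(y;q,t) &= \prod_{u\in\mu^{\circ}}\left(1-q^{\arm_{\mu}(u)+1}t^{\leg_{\mu}(u)}\right) \\
&\quad\times\sum_{\sg\in\SQF(\lambda,\mu)}y^{\sg}\,\wt(\sg)\,q^{|\kappa(\sg)|-|\mu|}\prod_{i=1}^{k}\left(1-q^{\lambda_1-\kappa_i(\sg)}t^{i-1}\right). \nonumber
\end{align}
\end{thm}

\begin{proof}
Take $\zeta=q^{-b}t^{1-k}$. Then
\begin{align}
\phi_{\zeta}(\kappa) &= (-1)^k q^{|\kappa|-kb}\,t^{-\binom{k}{2}}\,\psi(\kappa), &
\psi(\kappa) &= \prod_{i=1}^{k}\left(1-q^{b-\kappa_i}t^{i-1}\right).
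\end{align}
Let $\kappa\subseteq\lambda$ dominate $\mu$. If $\kappa_1\leq b-1$, dominance forces $\kappa_1=\cdots=\kappa_{k-1}=b-1$ and then $\kappa=\mu$. Otherwise $\kappa_1=b$ and $\psi(\kappa)=0$. Proposition \ref{prop:isolate} applies and gives
\begin{align}
J_{\lambda/\mu} &= \frac{c'_{\mu}}{\psi(\mu)}\sum_{\sg\in\SQF(\lambda,\mu)}y^{\sg}\,\wt(\sg)\,q^{|\kappa(\sg)|-|\mu|}\,\psi(\kappa(\sg)).
\end{align}
It remains to simplify the quotient. We have
\begin{align}
\psi(\mu) &= \left(1-q^{b-d}t^{k-1}\right)\prod_{i=1}^{k-1}\left(1-qt^{i-1}\right).
\end{align}
The cell $(1,d)$ of $\mu$ has arm $b-1-d$ and leg $k-1$. The lowest $k-1$ cells of column $b-1$ have arm $0$ and legs $0,\ldots,k-2$. These $k$ cells are distinct, and their factors in $c'_{\mu}$ multiply to $\psi(\mu)$.
\end{proof}

Both theorems give a positivity statement of the kind that Ben Dali and D'Adderio proposed as the Macdonald analogue of Stanley's conjecture \cite{bendali-dadderio}.

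\begin{cor}
\label{cor:qt}
If $\mu$ is a hook, the monomial coefficients of $(-1)^{|\lambda|+|\mu|}J_{\lambda/\mu}(y;q,t)$ lie in $\NN[q-1,t-1]$. If $\mu$ is a near-rectangle in $\lambda$, the same holds after multiplying by $q^{|\mu|}$.
\end{cor}

\begin{proof}
Each coefficient is then a sum of terms, each of which is a monomial in $q$ and $t$ times $|\lambda|+|\mu|$ factors $1-q^it^j$ with $i,j\geq0$. Both $q^it^j$ and $q^it^j-1$ lie in $\NN[q-1,t-1]$.
\end{proof}

\section{Expansions of skew Jack polynomials}
\label{sec:jack}

In the Jack limit the statistics $\maj$ and $\skp$ disappear, and it is more natural to sum over all queue fillings, sorted or not. We give such a filling the weight
\begin{align}
\wt^{(\alpha)}(\sg) &= \prod_{u\in S(\sg)}\bigl(\alpha\arm_{\lambda}(u)+\leg_{\lambda}(u)+1\bigr).
\end{align}

\subsection{Monomial symmetric functions}

\begin{thm}
\label{thm:jack}
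If $\mu=(a,1^{k-1})$ is contained in $\lambda$, then
\begin{align}
\label{jack-hook}
J^{(\alpha)}_{\lambda/\mu}(y) &= \alpha^{a-1}(a-1)!\sum_{\sg\in\QF(\lambda,\mu)}y^{\sg}\,\wt^{(\alpha)}(\sg)\prod_{i=1}^{k}\bigl(\alpha\,\kappa_i(\sg)+k-i\bigr).
\end{align}
If $\mu$ is a near-rectangle in $\lambda$ with $k$ parts, then
\begin{align}
\label{jack-near}
J^{(\alpha)}_{\lambda/\mu}(y) &= \prod_{u\in\mu^{\circ}}\bigl(\alpha(\arm_{\mu}(u)+1)+\leg_{\mu}(u)\bigr) \\
&\quad\times\sum_{\sg\in\QF(\lambda,\mu)}y^{\sg}\,\wt^{(\alpha)}(\sg)\prod_{i=1}^{k}\bigl(\alpha(\lambda_1-\kappa_i(\sg))+i-1\bigr). \nonumber
\end{align}
In both cases the pair $(\lambda,\mu)$ is positive.
\end{thm}

For instance, let $\lambda=(3,2)$ and $\mu=(2,1)$. Both marked letters must occur in the first column, so $\kappa(\sg)=(3,2)$, and there are five ways to place them:
\begin{align}
\ytableausetup{boxsize=1.3em}
\begin{ytableau}
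\bar{1} & \bar{1} & \cdot \\
\bar{2} & \cdot
\end{ytableau}
\hspace{12pt}
\begin{ytableau}
\bar{1} & \cdot & \bar{1} \\
\bar{2} & \cdot
\end{ytableau}
\hspace{12pt}
\begin{ytableau}
\bar{2} & \cdot & \bar{1} \\
\bar{1} & \cdot
\end{ytableau}
\hspace{12pt}
\begin{ytableau}
\bar{1} & \cdot & \cdot \\
\bar{2} & \bar{1}
\end{ytableau}
\hspace{12pt}
\begin{ytableau}
\bar{2} & \cdot & \cdot \\
\bar{1} & \bar{1}
\end{ytableau}
\end{align}
Put $g=(\alpha+2)m_2+2m_{1,1}$. Summing $y^{\sg}\wt^{(\alpha)}(\sg)$ over the unmarked entries gives, in order, $2(2\alpha+2)m_{1,1}$, $2m_{1,1}$, $2m_{1,1}$, $g$, and $(\alpha+1)g$. The remaining factors in \eqref{jack-hook} are $\alpha$, $3\alpha+1$, and $2\alpha$, so
\begin{align}
J^{(\alpha)}_{(3,2)/(2,1)} &= 2\alpha^2(3\alpha+1)(\alpha+2)\bigl[(\alpha+2)\,m_2+6\,m_{1,1}\bigr].
\end{align}

For a near-rectangle, let $\lambda=(3,3)$ and $\mu=(2,2)$. Now no marked letter may begin a row, so the marked letters fill the last two columns and are constant along rows. There are two such placements, each of weight $(\alpha+1)(\alpha+2)$, and the first column contributes $2m_{1,1}$. Formula \eqref{jack-near} gives
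\begin{align}
J^{(\alpha)}_{(3,3)/(2,2)} &= 24\,\alpha^2(\alpha+1)(\alpha+2)(2\alpha+1)(3\alpha+1)\,m_{1,1},
\end{align}
in agreement with Theorem \ref{thm:translation}.

\begin{proof}[Proof of Theorem \ref{thm:jack}]
We apply \eqref{limit} to Theorems \ref{thm:hook} and \ref{thm:near}. Each of the $|\lambda|+|\mu|$ factors $1-q^it^j$ in a term becomes $\alpha i+j$, and powers of $q$ and $t$ become $1$. In particular, $\wt(\sg)$ becomes $\wt^{(\alpha)}(\sg)\prod_Lm_L(\lambda)!$.

The group that permutes rows of equal length has order $\prod_Lm_L(\lambda)!$. It acts freely on $\QF(\lambda,\mu)$, because the entries of the first column are distinct. It preserves $y^{\sg}$, $S(\sg)$, and $\kappa(\sg)$, and each orbit contains exactly one sorted filling. This proves \eqref{jack-hook} and \eqref{jack-near}.

Every factor in these formulas lies in $\NN[\alpha]$, since $0\leq\kappa_i(\sg)\leq\lambda_1$. Finally, fix a partition $\nu$ and consider the fillings with $y^{\sg}=y^{\nu}$. The definitions of $\QF(\lambda,\mu)$, $S(\sg)$, and $\kappa(\sg)$ do not use the order of the unmarked letters. Hence the group that permutes unmarked letters of equal positive multiplicity acts on these fillings and preserves their contributions. The action is free and the group has order $\prod_Lm_L(\nu)!$, which gives the required divisibility.
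\end{proof}

\begin{cor}
\label{cor:translate}
Suppose that $(\lambda,\mu)$ has a translate $(\tilde{\lambda},\tilde{\mu})$ in which $\tilde{\mu}$ is empty, a hook, or a near-rectangle in $\tilde{\lambda}$. Then $(\lambda,\mu)$ is positive. In particular, this holds whenever $\lambda_1\leq2$.
\end{cor}

\begin{proof}
The pair $(\tilde{\lambda},\tilde{\mu})$ is positive by \cite{knop-sahi} or by Theorem \ref{thm:jack}. Deleting initial rows and columns does not change the arms and legs of the remaining cells. So $K_{\lambda,\mu}/K_{\tilde{\lambda},\tilde{\mu}}$ is the product of the factors in \eqref{stem} over the deleted cells, and it lies in $\NN[\alpha]$. Now apply Theorem \ref{thm:translation}. If $\lambda_1\leq2$, deleting the rows with $\mu_i=2$ leaves $\tilde{\mu}$ empty or a single column.
\end{proof}

\subsection{Products}

The monomial coefficients of a skew Jack polynomial are scalar products of the kind that appear in Stanley's conjecture, with any number of factors.

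\begin{cor}
Let $(\lambda,\mu)$ be as in Corollary \ref{cor:translate}. For every partition $\nu$,
\begin{align}
\left\langle J^{(\alpha)}_{\lambda},\ J^{(\alpha)}_{\mu}\,J^{(\alpha)}_{(\nu_1)}J^{(\alpha)}_{(\nu_2)}\cdots\right\rangle &\in \NN[\alpha].
\end{align}
\end{cor}

\begin{proof}
The products $\prod_i J^{(\alpha)}_{(\nu_i)}/(\alpha^{\nu_i}\nu_i!)$ form the basis dual to the monomial symmetric functions \cite[VI.10]{macdonald}. The scalar product is therefore $\prod_i\alpha^{\nu_i}\nu_i!$ times the coefficient of $m_{\nu}$ in $J^{(\alpha)}_{\lambda/\mu}$.
\end{proof}

\subsection{Super Jack polynomials}

Let $SJ^{(\alpha)}_{\lambda}(y;w)$ be the image of $J^{(\alpha)}_{\lambda}$ under $p_r\mapsto p_r(y)-\alpha w^r$. Up to normalization, this is the \emph{super Jack polynomial} of Sergeev and Veselov with one odd variable \cite{sergeev-veselov}. The column case of Theorem \ref{thm:jack} gives a formula of Knop--Sahi type for it.

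\begin{cor}
For every partition $\lambda$,
\begin{align}
SJ^{(\alpha)}_{\lambda}(y;-w) &= \sum_{k\geq0}w^k\sum_{\sg}y^{\sg}\,\wt^{(\alpha)}(\sg)\prod_{i=1}^{k}\bigl(\alpha\,\kappa_i(\sg)+k-i\bigr),
\end{align}
where the inner sum is over those $\sg\in\QF(\lambda,(1^k))$ in which $\bar{1},\ldots,\bar{k}$ appear in the first column in this order from top to bottom. In particular, all coefficients lie in $\NN[\alpha]$.
\end{cor}

\begin{proof}
By \cite[VI.10]{macdonald}, the specialization $p_r\mapsto-\alpha w^r$ sends $J^{(\alpha)}_{\kappa}$ to
\begin{align}
w^{|\kappa|}\prod_{(i,j)\in\kappa}\bigl(\alpha(j-2)-(i-1)\bigr).
\end{align}
This vanishes unless $\kappa=(1^k)$, in which case it is $(-w)^k\alpha(\alpha+1)\cdots(\alpha+k-1)$. Since $J^{(\alpha)}_{(1^k)}=k!\,P^{(\alpha)}_{(1^k)}$, the Jack limit of \eqref{coproduct} yields
\begin{align}
SJ^{(\alpha)}_{\lambda}(y;-w) &= \sum_{k\geq0}\frac{w^k}{k!}\,J^{(\alpha)}_{\lambda/(1^k)}(y).
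\end{align}
For $k\geq1$ we apply \eqref{jack-hook}. Permuting the marked letters is a free action on the contributing fillings that preserves their contributions, and this cancels the $k!$. The term $k=0$ is the Jack limit of Theorem \ref{thm:cmw}.
\end{proof}

\section{Open problems}
\label{sec:open}

\subsection{General shapes}
The first case we cannot reach is $\mu=(2,2)$ with $\lambda_1\geq4$. Here both $(3,1)$ and $(4)$ may have to be removed, which calls for a product of two of Macdonald's operators. Theorem \ref{thm:operator} does not iterate. For example, when $M=k=1$, the coefficient of $x_1y_1$ in $D_1^2P_{(2)}$ is $(q^2+q^3)(1-t)/(1-qt)$. Its coefficient in $\sum_{\nu}q^{2\nu_2}f_{\nu}$ is $(q+q^4)(1-t)/(1-qt)$. A formula for all $\mu$ will presumably need weights that depend on more than the first column.

\subsection{Binomial coefficients}
For $n=|\lambda|-|\mu|$, the coefficient of $m_{1^n}$ in $J^{(\alpha)}_{\lambda/\mu}$ is $n!\,\langle J^{(\alpha)}_{\mu},J^{(\alpha)}_{\mu}\rangle$ times the generalized binomial coefficient $\binom{\lambda}{\mu}$. Its positivity is itself conjectural. See \cite{naqvi-sahi} for skew shapes with two rows, \cite{chen-sahi} for a single cell, and \cite{alexandersson-feray} for a stronger conjecture in multirectangular coordinates. This coefficient is a natural first target for general $\mu$.

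\subsection{More odd variables}
Is there a subtraction-free formula for super Jack polynomials with two or more odd variables? Such a formula would have to treat rows and columns on an equal footing, which queue fillings do not.

\begin{thebibliography}{CdGW15}

\bibitem[AF17]{alexandersson-feray}
P.~Alexandersson and V.~F\'eray.
Shifted symmetric functions and multirectangular coordinates of Young diagrams.
\emph{J. Algebra}, 483, 2017. arXiv:1608.02447.

\bibitem[BDD24]{bendali-dadderio}
H.~Ben Dali and M.~D'Adderio.
Macdonald characters from a new formula for Macdonald polynomials.
arXiv:2404.03904, 2024.

\bibitem[BG22]{bravi-gandini}
P.~Bravi and J.~Gandini.
Some combinatorial properties of skew Jack symmetric functions.
\emph{Electron. J. Combin.}, 29(2):P2.24, 2022. arXiv:2107.00453.

\bibitem[Bor18]{borodin}
A.~Borodin.
Stochastic higher spin six vertex model and Macdonald measures.
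\emph{J. Math. Phys.}, 59:023301, 2018.

\bibitem[CdGW15]{cdgw}
L.~Cantini, J.~de Gier, and M.~Wheeler.
Matrix product formula for Macdonald polynomials.
\emph{J. Phys. A}, 48:384001, 2015.

\bibitem[CMW22]{cmw}
S.~Corteel, O.~Mandelshtam, and L.~Williams.
From multiline queues to Macdonald polynomials via the exclusion process.
\emph{Amer. J. Math.}, 144(2):395--436, 2022.

\bibitem[CS24]{chen-sahi}
H.~Chen and S.~Sahi.
Interpolation polynomials, binomial coefficients, and symmetric function inequalities.
arXiv:2403.02490, 2024.

\bibitem[KS97]{knop-sahi}
F.~Knop and S.~Sahi.
A recursion and a combinatorial formula for Jack polynomials.
\emph{Invent. Math.}, 128:9--22, 1997.

\bibitem[Mac95]{macdonald}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[NS18]{naqvi-sahi}
Y.~Naqvi and S.~Sahi.
A combinatorial formula for certain binomial coefficients for Jack polynomials.
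arXiv:1807.10325, 2018.

\bibitem[Saf26]{safonkin}
N.~Safonkin.
Remarks on Stanley's conjecture for Macdonald polynomials.
arXiv:2612.37640, 2026.

\bibitem[Sta89]{stanley}
R.~P. Stanley.
Some combinatorial properties of Jack symmetric functions.
\emph{Adv. Math.}, 77:76--115, 1989.

\bibitem[SV05]{sergeev-veselov}
A.~N. Sergeev and A.~P. Veselov.
Generalised discriminants, deformed Calogero--Moser--Sutherland operators and super-Jack polynomials.
\emph{Adv. Math.}, 192:341--375, 2005.

\end{thebibliography}

\end{document}
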